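\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman*)}

\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\KU}{\mathbf{KU}}
\newcommand{\KO}{\mathbf{KO}}
\newcommand{\KH}{\mathbf{KH}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KSp}{\mathrm{KSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\BSp}{\mathrm{BSp}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\oU}{\mathrm{U}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\BDiff}{\mathrm{BDiff}}
\newcommand{\BHomeo}{\mathrm{BHomeo}}
\newcommand{\Pic}{\mathrm{Pic}}
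\newcommand{\hdg}{\mathrm{hdg}}
\newcommand{\half}{[\tfrac12]}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xlra}[1]{\overset{#1}{\longrightarrow}}

\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{nrem}{Remark}

\begin{document}

\title{Realising hermitian K-groups by manifold bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, after inverting $2$, all higher orthogonal, symplectic, and symplectic quadratic K-groups of the integers arise from bundles of highly connected topological manifolds of a fixed small dimension. The analogue for smooth bundles fails at every irregular prime. For surface bundles we determine the image in symplectic K-theory integrally and in all degrees, and we prove that an odd prime $p$ is regular if and only if the stable Torelli map is injective on mod $p$ cohomology.
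\end{abstract}

\maketitle

\section{Introduction}

The homeomorphisms of the manifold
\[W^{2n}_{g,1}=W_g^{2n}\setminus\operatorname{int}(D^{2n}),\qquad W_g^{2n}=\sharp^gS^n\times S^n,\]
that fix the boundary act on the middle homology through an arithmetic group $G_g$. This is the orthogonal group $\mathrm{O}_{g,g}(\bfZ)$ for $n$ even, the symplectic group $\Sp_{2g}(\bfZ)$ for $n=1,3,7$, and the theta subgroup $\Sp^q_{2g}(\bfZ)$ otherwise. Letting $g$ tend to infinity and taking plus constructions, we obtain maps of connected $H$-spaces
\[X_n^{\Diff}=\BDiff_\partial(W^{2n}_{\infty,1})^+\lra X_n^{\Top}=\BHomeo_\partial(W^{2n}_{\infty,1})^+\xlra{\alpha}Y_n=BG_\infty^+ .\]
The homotopy groups of $Y_n$ are \emph{hermitian K-groups} of the integers. For instance, $\pi_kY_1=\pi_kY_3=\KSp_k(\bfZ)$ and $\pi_kY_5=\KSp^q_k(\bfZ)$ for $k>0$.

Krannich and Kupers \cite{KK} used these maps for $n=5$ to compute $\KSp^q_1(\bfZ)$ and $\KSp^q_2(\bfZ)$ from manifold theory. Their argument relies on surjectivity on homotopy groups, which in degrees $k\le2$ is a formal consequence of the surjectivity of the action on homology, up to one differential. The groups $\pi_kY_n$ have since been expressed in all degrees in terms of $\K_*(\bfZ)$ \cite{CDH,HS}. Besides signatures and the image of $J$, they contain the odd part of $\K_{4m-2}(\bfZ)$, which is governed by class groups of cyclotomic fields. In this paper we ask how much of hermitian K-theory is seen by manifolds. Our main result says that, away from $2$, all of it is, already in dimensions $6$, $8$, and $10$.

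\begin{athm}\label{A}
For $3\le n\le 7$ and all $k\ge1$, the morphism
\[\alpha_*\colon\pi_k\BHomeo_\partial(W^{2n}_{\infty,1})^+\lra\pi_kBG_\infty^+\]
is surjective after inverting $2$. For $n=3$, its cokernel has order at most $4$. For $n\ge8$, it is surjective after inverting finitely many primes that depend on $n$ but not on $k$.
\end{athm}

For $n=1$, the map $\alpha$ is the \emph{stable Torelli map} $B\Gamma_\infty^+\to\BSp_\infty(\bfZ)^+$ out of the stable mapping class group of surfaces, and we give a complete answer. Write $|B_{2m}|/2m=N_m/D_m$ in lowest terms, where $B_{2m}$ is the Bernoulli number. The integers $N_m$ are odd, and the first of them that exceeds $1$ is $N_6=691$.

\begin{athm}\label{B}
For $k\ge1$, we have
\[\operatorname{coker}\big(\pi_kB\Gamma_\infty^+\to\KSp_k(\bfZ)\big)\cong
\begin{cases}\bfZ/N_m\oplus\K_{4m-2}(\bfZ)\half&\text{if }k=4m-2,\\ \bfZ/2&\text{if }k\equiv3\pmod 8,\\0&\text{otherwise.}\end{cases}\]
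In the first case the cokernel has order $N_m^2$.
\end{athm}

\begin{athm}\label{C}
For an odd prime $p$, the following are equivalent.
\begin{enumerate}
\item The prime $p$ is regular.
\item The map $B\Gamma_\infty^+\to\BSp_\infty(\bfZ)^+$ has a homotopy section after $p$-localisation.
\item The map $\oH^*(\BSp_\infty(\bfZ);\bfF_p)\to\oH^*(B\Gamma_\infty;\bfF_p)$ is injective.
\end{enumerate}
\end{athm}

\begin{nrem}\
\begin{enumerate}
\item Homeomorphisms are essential in Theorem~\ref{A}. By the index theorem of Dwyer--Weiss--Williams, $\pi_{4m-2}X_n^{\Diff}$ maps trivially to $\K_{4m-2}(\bfZ)\half$ for every $n$ (see Section~\ref{sec:smooth}). For example, the generator of $\K_{22}(\bfZ)\cong\bfZ/691$ comes from $X_3^{\Top}$, but from none of the spaces $X_n^{\Diff}$.
\item In degrees that are small compared with the dimension, homeomorphisms are related to hermitian K-theory by the work of Weiss--Williams \cite{WW}. Theorem~\ref{A} involves no such range. Its rational part is closely related to the nontriviality of high Pontryagin classes of Euclidean bundles, due to Weiss \cite{Weiss} and, in all degrees, to Galatius--Randal-Williams \cite{GRWpont}. The new content is the statement at individual primes, in particular the realisation of $\K_{4m-2}(\bfZ)\half$.
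\item The proof of Theorem~\ref{A} uses actions of cyclic groups and draws on several earlier ideas. Feng--Galatius--Venkatesh \cite{FGV} generate symplectic K-groups with finite coefficients from lattices with cyclic symmetry. Galatius--Randal-Williams \cite{GRWpont} prescribe multisignatures by coning off fake lens spaces, and combine this with finiteness results. That topological actions can carry nontrivial projective classes goes back to Siebenmann \cite{Sie} and Quinn \cite{Quinn}. Finally, Section~\ref{sec:lift} is a decoupling argument in the style of B\"odigheimer--Tillmann \cite{BT} and Basualdo Bonatto \cite{Bon}.
\item The problem of describing the stable Torelli map homotopically is raised in \cite[\S1]{BK}. The occurrence of the image of $J$ in $B\Gamma_\infty^+$ was studied by Charney--Cohen \cite{CC}, the composite with the Hodge bundle by Madsen--Tillmann \cite{MT} and Galatius--Madsen--Tillmann \cite{GMT}, and low degrees by Ebert \cite{Ebert}. At odd primes, our proofs of Theorems~\ref{B} and~\ref{C} are close to the methods of \cite{MS,MT}. The prime $2$ needs a further argument, given in Section~\ref{sec:two}.
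\end{enumerate}
\end{nrem}

\section{The K-theory of the integers}

Throughout, we put $\epsilon=(-1)^n$ and write $b\in\pi_2\KU$ for the Bott class. The group completion $\bfZ\times Y_n$ of $\bigsqcup_gBG_g$ is an infinite loop space under orthogonal sum.

\subsection{Away from two}\label{sec:odd}
There are infinite loop maps
\[u\colon Y_n\lra\mathrm{BGL}_\infty(\bfZ)^+\quad\text{and}\quad\sigma\colon Y_n\lra\BU.\]
The first forgets the form. The second is the \emph{signature}: it complexifies the form to a hermitian one (multiplying by $\sqrt{-1}$ if $\epsilon=-1$) and takes the difference of a maximal positive and a maximal negative subspace. We use the following facts, for $k\ge1$.

\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} The pair $(u,\sigma)$ identifies $\pi_k(Y_n)\half$ with the sum of the duality-invariant part of $\K_k(\bfZ)\half$ and the part of $\pi_k(\BU)\half$ on which conjugation acts by $\epsilon$. The second summand is $\bfZ\half$ if $k=2i$ with $i\equiv n\pmod2$, and is zero otherwise. This is due to Karoubi \cite{Kar}; see also \cite[\S3]{FGV}, and \cite{CDH,HS} for all form parameters.
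\item\label{K2} Duality acts on $\K_k(\bfZ)\half$ by $+1$ if $k\equiv2,3\pmod4$ and by $-1$ otherwise. The group $\K_{4m-2}(\bfZ)\half$ has order $N_m$ \cite{Weibel}.
\item\label{K3} The unit $\pi_k(\bfS)\half\to\K_k(\bfZ)\half$ restricts to an isomorphism on the image of $J$ for $k\equiv3\pmod4$, and it vanishes for $k\equiv2\pmod4$ \cite{Quillen,Mitchell,Weibel}.
\end{enumerate}

\subsection{At two}\label{sec:at2}
Let $\hdg\colon Y_1\to\BSp_\infty(\bfR)\simeq\BU$ classify the Hodge bundle. On $\pi_{4m-2}$ we have $\sigma=\pm2\,\hdg$. Let $\KH=\Sigma^4\KO$ be quaternionic topological K-theory, with quaternionification $\varrho\colon\KU\to\KH$ and forgetful map $c\colon\KH\to\KU$, so that $c\varrho=1+\psi^{-1}$. After $2$-completion, we put
\[\bfT=\operatorname{fib}\big((\psi^3-1)\varrho\colon\KU\lra\KH\big).\]
By Berrick--Karoubi \cite{BK} and the comparison of $\bfZ$ with $\bfZ\half$ in \cite{Sch,CDH,HS}, the space $Y_1$ is $2$-adically the homotopy pullback of $\BU\to\BSp\leftarrow\BSp_\infty(\bfF_3)^+$. The last space is the fibre of $\psi^3-1$ on $\BSp$, compatibly via $c$ with Quillen's description of $\mathrm{BGL}_\infty(\bfF_3)^+$ \cite{Fri}. So there is a $2$-adic equivalence $Y_1\to\Omega^\infty_0\bfT$ lifting $\hdg$, and the $2$-local groups are as follows.
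\[\begin{array}{c|cccccccc}k\bmod8&0&1&2&3&4&5&6&7\\\hline
\KSp_k(\bfZ)_{(2)}&0&0&\bfZ_{(2)}&\bfZ/16&\bfZ/2&\bfZ/2&\bfZ_{(2)}&\bfZ_{(2)}/(3^{(k+1)/2}-1)\end{array}\]
The long exact sequences also give the following.

\begin{enumerate}[label=(K\arabic*),start=4]
\item\label{K4} The map $\hdg$ is a $2$-local isomorphism on $\pi_{4m-2}$. Multiplication by $\eta$ is an isomorphism from degree $8l+4$ to degree $8l+5$.
\item\label{K5} Let $r\colon\KSp_{4m-1}(\bfZ)_{(2)}\to\K_{4m-1}(\bfF_3)_{(2)}$ be $u$ followed by reduction modulo $3$. For $m$ odd, $r$ is a surjection $\bfZ/16\to\bfZ/8$. For $m$ even, $r$ is twice an isomorphism between cyclic groups of order at least $16$.
\end{enumerate}

Let $j_m\in\pi_{4m-1}\bfS$ generate the image of $J$; it has order $2D_m$. The unit map to $\K_{4m-1}(\bfF_3)_{(2)}$ is the complex $e$-invariant \cite{Quillen}, so \cite{Adams} gives:

\begin{enumerate}[label=(K\arabic*),start=6]
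\item\label{K6} The image of $\pi_{4m-1}\bfS\to\K_{4m-1}(\bfF_3)_{(2)}$ is generated by the image of $j_m$. It has index $2$ for $m$ odd and index $1$ for $m$ even.
\end{enumerate}

\subsection{Smooth bundles}\label{sec:smooth}
Consider a smooth bundle of compact manifolds whose fibres have free homology. By \cite{DWW}, the map from the base to $\Omega^\infty\K(\bfZ)$ given by the alternating sum of the fibrewise homology groups factors as the Becker--Gottlieb transfer to $\Omega^\infty\bfS$ followed by the unit. Consequently, for all $n\ge1$ the composition
\begin{equation}\label{dww}\pi_kX_n^{\Diff}\lra\pi_kY_n\xlra{u}\K_k(\bfZ)\end{equation}
factors through the unit $\pi_k\bfS\to\K_k(\bfZ)$. By \ref{K3}, it vanishes after inverting $2$ if $k\equiv2\pmod4$.

\subsection{Classes from cyclic groups}\label{sec:bott}
Let $p$ be a prime, let $C$ be a cyclic group of $p$-power order $q\ge16$, and let $\xi\colon C\to\oU(1)$ be a faithful character. The ring $\pi_*(\Sigma^\infty_+BC;\bfZ/q)$ contains a \emph{Bott element} $\beta$ of degree $2$, with the property that the map $\Sigma_+^\infty BC\to\KU$ classifying $\xi^a$ satisfies
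\begin{equation}\label{bott}\beta^i\longmapsto a^ib^i\in\pi_{2i}(\KU;\bfZ/q)\qquad(i\ge1,\ a\in\bfZ);\end{equation}
see \cite[\S2.1]{FGV}. A finitely generated projective $\bfZ[C]$-module $P$, viewed as an integral representation, gives a map $\Sigma^\infty_+BC\to\K(\bfZ)$. We denote the image of $\beta^i$ by $P(\beta^i)\in\K_{2i}(\bfZ;\bfZ/q)$. The next lemma is a variant of the generation results in \cite{FGV}.

\begin{lem}\label{gen}
For $p$ odd and $i\ge1$, every element of the subgroup $\K_{2i}(\bfZ)/q\subset\K_{2i}(\bfZ;\bfZ/q)$ has the form $P(\beta^i)-\bfZ[C](\beta^i)$ for an invertible $\bfZ[C]$-module $P$.
\end{lem}

\begin{proof}
By the localisation sequence we may compute in the K-theory of $\bfZ[1/p]$. Put $R=\bfZ[\zeta_q,1/p]$. For $A=\bfZ[1/p]$ or $A=R$, the norm residue theorem and the spectral sequence of \cite{DF} give an exact sequence
\[0\lra\oH^2_{\mathrm{et}}(A;\mu_q^{\otimes(i+1)})\lra\K_{2i}(A;\bfZ/q)\lra\oH^0_{\mathrm{et}}(A;\mu_q^{\otimes i})\lra0\]
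whose left term is $\K_{2i}(A)/q$, compatibly with transfers and with multiplication by the Bott element of $R$ (see \cite{Weibel} and \cite[\S2]{FGV}). The transfer from $R$ to $\bfZ[1/p]$ is surjective on the left term, since $\bfZ[1/p]$ has $p$-cohomological dimension $2$. The cyclotomic field is totally imaginary and has one prime above $p$, so $\mathrm{Br}(R)=0$ and $\oH^2_{\mathrm{et}}(R;\mu_q)=\Pic(R)/q$. Hence every element in question is the transfer of $\beta^i\cdot([\mathfrak a]-[R])$ for an invertible $R$-module $\mathfrak a$. The transfer of $\beta^i\cdot[\mathfrak a]$ is the image of $\beta^i$ under the representation of $C$ on the $\bfZ[1/p]$-module $\mathfrak a$.

The ring $R$ is a direct factor of $\bfZ[1/p][C]$. Moreover $\Pic(\bfZ[C])$ surjects onto the Picard group of the maximal order, by the conductor square, and hence onto $\Pic(\bfZ[1/p][C])$. Choose $P$ such that $P[1/p]$ is $\mathfrak a$ over $R$ and free over the other factors.
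\end{proof}

\section{The computation for homeomorphisms}

In this section $n\ge3$. We abbreviate $X=X_n^{\Top}$ and $Y=Y_n$, and write $\theta\colon B\to\BSO(2n)$ for the $n$-connected cover. The group $C$ and the character $\xi$ are as in Section~\ref{sec:bott}.

\subsection{An elementary lemma}
We call a representation $V=\xi^{a_1}\oplus\dots\oplus\xi^{a_n}$ of $C$ \emph{admissible} if $a_1$ and $a_2$ are prime to $p$ and the map $BC\to\BSO(2n)$ classifying $V$ lifts along $\theta$.

\begin{lem}\label{adm}
For all but finitely many primes $p$, admissible representations exist for every $q$. This holds for all odd $p$ if $n\le7$, and for all $p$ if $n=3$.
\end{lem}

\begin{proof}
If $n=3$ then $B=\mathrm{BSpin}(6)$, and we take $V=\xi\oplus\xi\oplus1$. Let $n\ge4$ and $d=\lfloor n/4\rfloor$. For $p>2d$, the Pontryagin classes give a $p$-local equivalence $\tau_{\le n}\BSO(2n)\to\prod_{i=1}^dK(\bfZ,4i)$. So it suffices to find a primitive vector $a\in\bfZ_p^n$ for which the first $d$ elementary symmetric functions of $a_1^2,\dots,a_n^2$ vanish. Such a vector has two unit coordinates since $\sum a_j^2=0$, and we reorder it and reduce it modulo $q$. For $d=1$ it exists for all odd $p$, because a sum of three squares is isotropic over $\bfZ_p$.

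In general, take $p>n$. The conditions are then equivalent to $\sum_ja_j^{2i}=0$ for $1\le i\le d$. At a nonzero solution over $\overline{\bfF}_p$, the squares $a_j^2$ take more than $d$ distinct nonzero values, by the Vandermonde determinant and because their multiplicities are nonzero modulo $p$. By Vandermonde again, the Jacobian has rank $d$. The equations therefore define a smooth complete intersection of positive dimension in $\mathbf{P}^{n-1}_{\bfF_p}$, which is geometrically irreducible. For large $p$ it has a rational point by the Lang--Weil estimate, and this point lifts by Hensel's lemma.
\end{proof}

\subsection{Constructing actions}
Fix an admissible $V$. A \emph{$V$-manifold} is an oriented topological manifold $M$ homeomorphic to some $W_g^{2n}$, with an action of $C$ by homeomorphisms and an equivariant, locally flat, orientation-preserving embedding of the unit disc $D(V)$.

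We shall recognise $V$-manifolds by the following standard fact. Let $M'$ be a compact smooth simply connected $2n$-manifold with nonempty simply connected boundary, whose reduced homology is concentrated in degree $n$. Suppose that $\oH_n(M')$ has a hyperbolic basis represented by embedded spheres with trivial normal bundles. Then
\begin{equation}\label{rec}M'\cong W^{2n}_{g,1}.\end{equation}
Indeed, the Whitney trick gives an embedded $W^{2n}_{g,1}$ carrying the homology, and its complement is an $h$-cobordism.

Let $\widetilde N$ be a closed invariant tubular neighbourhood of the $3$-sphere $S(\xi^{a_1}\oplus\xi^{a_2})$ in $S(V)$. The group $C$ acts freely on it, and $N=\widetilde N/C$ is a compact $(2n-1)$-manifold with fundamental group $C$. The first construction is that of \cite{GRWpont}, carried out relative to $\partial N$ so as to allow non-free actions on $S(V)$.

\begin{prop}\label{sig}
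Let $\nu=8$ if $p$ is odd, or let $\nu=4$ if $n=3$. There is a $V$-manifold whose intersection form has $C$-signature $\nu\big((\xi-1)+\epsilon(\xi^{-1}-1)\big)$.
\end{prop}

\begin{proof}
The image of the multisignature $L^s_{2n}(\bfZ[C])\to R(C)$ contains $4(\rho+\epsilon\bar\rho)$ for every virtual character $\rho$; see \cite[Thm 13A.4]{Wall} for $p$ odd and \cite{HT,MaW} in general. Choose a quadratic form over $\bfZ[C]$ realising this for $\rho=\xi-1$, and take two copies of it if $\nu=8$. In that case the underlying integral quadratic form has trivial signature or Arf invariant, so we may assume that it is hyperbolic.

Wall's realisation theorem \cite[Thm 5.8]{Wall} realises our form by attaching $n$-handles along nullhomotopic spheres in the interior of $N$. Lift these handles to $\widetilde N\subset S(V)$ and attach them to $D(V)$, after adding a collar. The result is a compact smooth $C$-manifold $M'$ with the chosen equivariant intersection form. Its boundary is simply connected as $n\ge3$. If $\nu=8$, then $M'$ satisfies the hypotheses of \eqref{rec} since its quadratic form is hyperbolic. If $n=3$, it does so since $\pi_2\mathrm{SO}(3)=0$. Now cone off the boundary and extend the action over the cone.
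\end{proof}

The second construction is the one that detects class groups.

\begin{prop}\label{hyp}
For every finitely generated projective $\bfZ[C]$-module $P$, there is a $V$-manifold $M_P$ whose intersection form is equivariantly isomorphic to the hyperbolic form on $P\oplus P^\vee$, where $P^\vee=\operatorname{Hom}_\bfZ(P,\bfZ)$.
\end{prop}

\begin{proof}
Write $F=P\oplus Q$ with $F$ free of finite rank, and let $e$ be the projection onto $P$. We regard $\widetilde N\times(1,\infty)$ as a subset of $V\setminus D(V)$ by polar coordinates. For each $j\ge0$, take equivariant connected sums of $V$ with copies of $S^n\times S^n$ along $\operatorname{rank}(F)$ orbits in the interior of $\widetilde N\times(j+2,j+3)$. This gives a smooth open $C$-manifold $U'$. It is simply connected, has one end, and is simply connected at infinity. Its reduced homology is
\[\oH_n(U')=\textstyle\bigoplus_{j\ge0}(F_j\oplus F_j^\vee),\]
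where $F_j=P_j\oplus Q_j$ is a copy of $F$ spanned by spheres of the form $S^n\times\{*\}$.

Consider the homomorphism
\[\delta\colon\textstyle\bigoplus_{j\ge0}F\lra\bigoplus_{j\ge0}F_j\]
that sends an element $y$ of the $j$th summand to $((1-e)y)_j+(ey)_{j+1}$. It is injective with cokernel $P_0$. Its transpose restricts to a surjection $\delta^\vee\colon\bigoplus_jF_j^\vee\to\bigoplus_jF^\vee$ with kernel $P_0^\vee$.

For each $\bfZ[C]$-basis element $y$ of the $j$th summand, represent $\delta(y)$ by a framed embedded $n$-sphere. To do so, work in the quotient by $C$ of the part of $U'$ over $\widetilde N\times(j+2,j+4)$, which has fundamental group $C$, and tube together parallel copies of the spheres $S^n\times\{*\}$ along suitable arcs. By general position, all the resulting spheres can be taken disjoint. Their lifts form a locally finite $C$-invariant family of disjoint framed spheres in $U'$. Let $U_0$ be the complement of their open tubular neighbourhoods, and let $U\supset U_0$ be the smooth $C$-manifold obtained by surgery on all of them. It contains $D(V)$.

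The attaching spheres in $U'$ and the belt spheres in $U$ form locally finite families of codimension at least $3$. Pushing paths, loops, and discs off them shows that $U_0$ and $U$ are simply connected, and that $U$ has one end and is simply connected at infinity.

We next compute homology. The groups $\oH_*(U',U_0)$ are concentrated in degrees $n$ and $2n$, where they are free on the set of spheres. The map $\oH_n(U')\to\oH_n(U',U_0)$ is given by intersection numbers, so it vanishes on the $F_j$ and is $\pm\delta^\vee$ on the $F_j^\vee$. Thus the reduced homology of $U_0$ consists of $\bigoplus_jF_j\oplus P_0^\vee$ in degree $n$ and the free abelian group on the boundary components in degree $2n-1$. The groups $\oH_*(U,U_0)$ are concentrated in degrees $n+1$ and $2n$. The boundary map is $\delta$ in the first of these degrees and an isomorphism in the second. Hence the reduced homology of $U$ is $P_0\oplus P_0^\vee$ in degree $n$, with the hyperbolic form.

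Elements of $P_0$ and of $P_0^\vee$ are represented by embedded spheres in $U_0$. Their normal bundles depend only on their homology classes in $U'$, and are trivial because these classes lie in $F_0$ or in $F_0^\vee$.

A smooth open manifold of dimension at least $6$ with finitely generated homology and a single, simply connected end is the interior of a compact manifold with simply connected boundary \cite{BLL,Sie}. We apply this to $U$, forgetting the action. By \eqref{rec}, $U$ is diffeomorphic to the complement of a point in $W_g^{2n}$. The action extends to the one-point compactification of $U$, which is the required $M_P$.
\end{proof}

\subsection{Relation to homeomorphism groups}\label{sec:lift}
The action on the homology of a $V$-manifold $M$ gives a map $BC\to BG_g\to\bfZ\times Y$. It extends to an infinite loop map out of $Q(BC_+)$, which restricts to
\[\rho_M\colon Q_0(BC_+)\lra Y.\]
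The action does not fix a disc pointwise, so it does not directly give a map to $X$. This is where the lift of $V$ along $\theta$ enters.

\begin{prop}\label{lift}
For every map from a finite complex $K$ to $Q_0(BC_+)$, the composite with $\rho_M$ lifts up to homotopy along $\alpha\colon X\to Y$. The same holds if $C$ is replaced by the trivial group, acting on $M=S^n\times S^n$.
\end{prop}

\begin{proof}
Let $\tau$ denote Postnikov truncation to degrees $\le\dim K$. Call a map \emph{good} if it is a homology isomorphism in degrees $\le\dim K+1$. As $\tau X$ and $\tau Y$ are simple, a good map induces bijections on homotopy classes of maps into them. By the Barratt--Priddy--Quillen--Segal theorem and homological stability, $B(C\wr\Sigma_t)\to Q_0(BC_+)$ is good for large $t$. So it suffices to lift to $\tau X$ the map $\rho_t\colon B(C\wr\Sigma_t)\to\tau Y$ that classifies the representation $\oH_n(M)^{\oplus t}$.

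Let $E\to\mathcal M=\BDiff_\partial(W^{2n}_{h,1})$ be the universal bundle. Its vertical tangent bundle has a $\theta$-structure $E\to B$ that is standard on the boundary, since the space of such structures on a fibre is contractible. Let $E(t)\to\mathcal M$ be the bundle of ordered configurations of $t$ points in the interiors of the fibres. Define $Z$ as the homotopy pullback of
\[E(t)_{h\Sigma_t}\lra(B^t)_{h\Sigma_t}\longleftarrow(BC^t)_{h\Sigma_t}=B(C\wr\Sigma_t),\]
where the right map is induced by the lift of $V$.

We claim that $Z\to\mathcal M\times B(C\wr\Sigma_t)$ is good for large $h$. The homotopy fibre $\mathcal M'$ of $Z\to B(C\wr\Sigma_t)$ is that of $E(t)\to B^t$, so it is path-connected. It classifies $\theta$-manifolds diffeomorphic to $W^{2n}_{h,1}$ with $t$ embedded discs carrying the standard structure. In other words, it is a component of the moduli space of $\theta$-manifolds, relative to the boundary, for the complement of $t$ discs in $W_{h,1}^{2n}$. This complement is $(n-1)$-connected, so its structure map to $B$ is $n$-connected. By \cite{GRWI,GRWII}, the Pontryagin--Thom maps of both $\mathcal M'$ and $\mathcal M$ are therefore homology isomorphisms onto components of $\Omega^\infty\mathbf{MT}\theta$, in a range that tends to infinity with $h$. Filling in the discs commutes with these maps up to translation, so $\mathcal M'\to\mathcal M$ is a homology isomorphism in such a range. The claim follows by comparing Serre spectral sequences over $B(C\wr\Sigma_t)$.

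Over $Z$, the vertical tangent spaces at the $t$ marked points are identified with the bundle associated with the $(C\wr\Sigma_t)$-space $\bigsqcup^tV$. A fibrewise tubular neighbourhood thus gives a subbundle with fibre $\bigsqcup^tD(V)$. Cut out its interior and glue in the associated bundle with fibre $\bigsqcup^t(M\setminus\operatorname{int}D(V))$. This produces a topological bundle with fibre $W^{2n}_{h+tg,1}$ and trivialised boundary, and hence a map $\varphi\colon Z\to\tau X$.

The local system of middle homology groups of the new bundle is the orthogonal sum of that of $E$ and $\oH_n(M)^{\oplus t}$. So $\alpha\varphi$ is the pullback of the map $\mathcal M\times B(C\wr\Sigma_t)\to\tau Y$ given by the sum of the monodromy of $E$ and $\rho_t$. By the claim, $\varphi$ extends to a lift of this map on $\mathcal M\times B(C\wr\Sigma_t)$. Restricting to a point of $\mathcal M$ gives a lift of $\rho_t$.
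\end{proof}

\subsection{Passing to integral classes}
For a $V$-manifold $M$ and $i\ge1$, put
\[y(M)=(\rho_M)_*(\beta^i)\in\pi_{2i}(Y;\bfZ/q).\]

\begin{lem}\label{int}
Fix $i$, $p$, and a power $q_0$ of $p$. If $q$ is sufficiently large, then for every $V$-manifold $M$ there is a class $x(M)\in\pi_{2i}X$ such that $\alpha_*x(M)$ and $y(M)$ have the same image in $\pi_{2i}(Y;\bfZ/q_0)$.
\end{lem}

\begin{proof}
The spaces $\BHomeo_\partial(W^{2n}_{g,1})$ have finitely generated homology groups: their higher homotopy groups are finitely generated \cite{Kup19,BKK} and their fundamental groups are of finite type \cite{Kup22}. They also satisfy homological stability in $g$ \cite{Kup15}. Hence the $H$-space $X$ has finitely generated homotopy groups. Take $q$ so large that $q/q_0$ annihilates the $p$-power torsion of $\pi_{2i-1}X$.

By Proposition~\ref{lift}, $y(M)$ lifts to a map $S^{2i-1}\cup_qe^{2i}\to X$. Reduction of coefficients is precomposition with a map $S^{2i-1}\cup_{q_0}e^{2i}\to S^{2i-1}\cup_qe^{2i}$ of degree $1$ on the top cell and $q/q_0$ on the bottom cell. The composite to $X$ is null on the bottom cell, so it factors through $S^{2i}$.
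\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $p$ be an odd prime for which admissible representations exist for all $q$. By Lemma~\ref{adm}, the first and last assertions follow once we show that $\alpha_*$ is $p$-locally surjective. By \ref{K1} and \ref{K2}, there is nothing to prove for $k\equiv1\pmod4$.

Let $k=4m-1$. For the trivial group acting on $M=S^n\times S^n$, the map $u\rho_M$ is twice the unit. By Proposition~\ref{lift},
\begin{equation}\label{twoj}\text{there is a class }x\in\pi_{4m-1}X\text{ such that }u\alpha_*x\text{ is the image of }2j_m.\end{equation}
By \ref{K1} and \ref{K3}, the class $\alpha_*x$ generates $\pi_k(Y)_{(p)}$.

Let $k=2i$. As $\pi_kY$ is finitely generated, it is enough to show that $\pi_kX\to\pi_k(Y)/p$ is surjective. We apply Lemma~\ref{int} with $q_0=p$. If $i\equiv n\pmod2$, take $M$ as in Proposition~\ref{sig} with $\nu=8$. The map $\sigma\rho_M$ is induced by the $C$-signature, so \eqref{bott} gives
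\[\sigma\alpha_*x(M)\equiv8\big(1+\epsilon(-1)^i\big)b^i=16\,b^i\pmod p.\]
Thus $\pi_kX$ surjects modulo $p$ onto the second summand in \ref{K1}.

The first summand vanishes unless $i$ is odd. In that case let $z\in\K_{2i}(\bfZ)$, and choose $P$ for the reduction of $z$ modulo $q$ as in Lemma~\ref{gen}. Hyperbolic forms have trivial $C$-signature, and duality fixes $z$ modulo $q$ by \ref{K2}. So Proposition~\ref{hyp} gives
\[(u,\sigma)\,\alpha_*\big(x(M_P)-x(M_{\bfZ[C]})\big)\equiv(z+z^\vee,0)=(2z,0)\pmod p.\]
This proves surjectivity at $p$.

It remains to bound the cokernel for $n=3$ at $p=2$, for which we use the table in Section~\ref{sec:at2}. For $k\equiv0,1\pmod4$ the target has order at most $2$. For $k=4m-1$, the class in \eqref{twoj} generates a subgroup of index $1$ if $m$ is even and of index $4$ if $m$ is odd, by \ref{K5} and \ref{K6}. For $k=2i$ with $i$ odd, Proposition~\ref{sig} with $\nu=4$ and Lemma~\ref{int} with $q_0=16$ give a class $x$ with $\sigma\alpha_*x\equiv8b^i\pmod{16}$. Then $\hdg\,\alpha_*x\equiv4b^i\pmod8$, so $\alpha_*x$ generates a subgroup of index $4$ by \ref{K4}.
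\end{proof}

\section{The computation for surfaces}

\subsection{Relation to the circle transfer}
Let $\bfE=\mathbf{MTSO}(2)$ be the Thom spectrum of the inverse of the universal line bundle $L$ over $\CP^\infty$. The Madsen--Weiss theorem \cite{MW} identifies $B\Gamma_\infty^+$ with $\Omega^\infty_0\bfE$. There is a cofibre sequence
\begin{equation}\label{cof}\bfE\xlra{\omega}\Sigma^\infty_+\CP^\infty\xlra{\mathrm{trf}}\Sigma^{-1}\bfS\end{equation}
in which $\mathrm{trf}$ is the circle transfer; it restricts to $\eta$ on the summand $\bfS$. Let $\chi\colon\bfE\to\bfS$ be $\omega$ followed by the projection. The Pontryagin--Thom map followed by $\chi$ is the Becker--Gottlieb transfer \cite{MT}, so for $n=1$ the factorisation of \eqref{dww} through $\pi_k\bfS$ is given by $\pm\chi_*$.

We identify
\[\KU^0(\bfE)=(1-L)^{-1}\cdot\bfZ[[1-L]]\]
in such a way that $\omega^*$ is the inclusion of $\bfZ[[1-L]]$. For $x\in\pi_{2i}\bfE$ with Hurewicz image $\kappa(x)\in\oH_{2i}(\bfE)=\bfZ$, the Chern character computes the integer $x^*F\in\pi_{2i}\KU$ as
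\begin{equation}\label{ch}x^*F=\kappa(x)\cdot\big(\text{coefficient of }z^i\text{ in }F(e^z)\big).\end{equation}
Taking $F=L$ shows that $i!$ divides $\kappa(x)$. Put $h=(1-L)^{-1}$. By the family index theorem, $\hdg\circ\alpha$ is induced by $-h\colon\bfE\to\KU$ (see \cite{MT,GMT}); this fixes our choice between the Hodge bundle and its conjugate. In particular
\begin{equation}\label{hodge}\hdg\,\alpha_*x=\pm\frac{N_m}{D_m}\cdot\frac{\kappa(x)}{(2m-1)!}\qquad\text{for }x\in\pi_{4m-2}\bfE.\end{equation}

We construct classes in $\pi_*\bfE$ with the map of Becker--Schultz \cite{BS} (see also \cite{MS}),
\[s\colon\oU\lra Q(\Sigma\CP^\infty_+).\]
Its composite with the circle transfer is, up to sign, the complex $J$-homomorphism $\oU\to\mathrm{SO}\to\mathrm{SG}\simeq Q_0S^0$. It takes a generator of $\pi_{2i+1}\oU$ to a class $s_i\in\pi_{2i}\Sigma_+^\infty\CP^\infty$ that generates modulo torsion, so has Hurewicz image $\pm i!$.

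\begin{lem}\label{cls}\
\begin{enumerate}
\item There is a class $x\in\pi_{4m-2}\bfE$ with $\kappa(x)=(2m-1)!\,D_m$.
\item For $i\equiv2\pmod4$, there is a class $x\in\pi_{2i}\bfE$ with $\kappa(x)=i!$.
\item The image of $\chi_*$ contains every $y\in\pi_*\bfS$ with $\eta y=0$. In particular it contains $2\pi_*\bfS$, and it contains $j_m$ for $m$ odd.
\end{enumerate}
\end{lem}

\begin{proof}
In each case we exhibit an element in the kernel of $\mathrm{trf}_*$ and use \eqref{cof}. If $m$ is even, then $\pi_{4m-1}\oU\to\pi_{4m-1}\mathrm{SO}$ is multiplication by $2$, so $D_ms_{2m-1}$ lies in the kernel. If $m$ is odd, then $\mathrm{trf}_*(D_ms_{2m-1})$ is the element of order two in the image of $J$. In these degrees this element is a multiple of $\eta$ (see \cite{Adams} and \cite[Thm 1.1.13]{Rav}), so it can be cancelled by a class on the summand $\bfS$. This proves (i). For (ii), we have $\mathrm{trf}_*(s_i)=0$ since $\pi_{8l+5}\mathrm{SO}=0$. For (iii), place $y$ on the summand $\bfS$, and note that $\eta j_m=0$ for $m$ odd since $\pi_{8l+4}\mathrm{SO}=0$.
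\end{proof}

\subsection{Analysing degrees four and five modulo eight}\label{sec:two}

\begin{prop}\label{four}
Let $d=2i\equiv4\pmod8$, and let $x\in\pi_d\bfE$ satisfy $\kappa(x)=i!$. Then $\alpha_*x$ is the nonzero element of $\KSp_d(\bfZ)\cong\bfZ/2$.
\end{prop}

\begin{proof}
In this proof, $\KU$ and $\KH$ are $2$-completed. For odd $a$, the operation $\psi^a$ acts on $\KU^0(\bfE)$ by $L\mapsto L^a$. We first show:
\begin{equation}\label{claim}\text{every map of spectra }f\colon\bfE\to\bfT\text{ that lifts }-h\text{ satisfies }f_*x\neq0.\end{equation}
Suppose that $f_*x=0$. Then $f$ extends over $\bfE'=\bfE\cup_xe^{d+1}$, so $h$ extends to a class $\bar h\in\KU^0(\bfE')$ with $\varrho(\psi^3\bar h-\bar h)=0$. The Bott exact sequence
\[\KH^{-1}(-)\xlra{\eta}\KH^{-2}(-)\xlra{c}\KU^{-2}(-)\xlra{\varrho b^{-1}}\KH^0(-)\]
gives $w\in\KH^{-2}(\bfE')$ with $c(w)=b(\psi^3\bar h-\bar h)$.

We identify the restriction of $w$ to $\bfE$. The class $h'=L/(L^3-1)$ lies in $\KU^0(\bfE)$, because $1+L+L^2$ is a $2$-adic unit, and
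\[\psi^3h-h=\frac{L+L^2}{L^3-1}=h'-\psi^{-1}h'.\]
Since $\psi^{-1}b=-b$, this shows $c\varrho(bh')=c(w|_\bfE)$. The spectrum $\bfE$ is filtered by even suspensions of the cone of $\eta$, with cells in dimensions $4l-2$ and $4l$ for $l\ge0$. By Wood's equivalence $\KO\wedge C\eta\simeq\KU$, the groups $\KH^*(\bfE)$ are thus concentrated in even degrees. Hence $c$ is injective on $\KH^{-2}(\bfE)$, and $w|_\bfE=\varrho(bh')$.

As $w$ is defined on $\bfE'$, we conclude that $\varrho(b\cdot x^*h')=0$. The map $\varrho\colon\pi_{d+2}\KU\to\pi_{d+2}\KH=\bfZ/2$ is surjective, so $x^*h'$ must be even. On the other hand,
\[h'+\frac h3=\frac{1-L}{3(1+L+L^2)}\equiv\frac{1-L}{9}\mod(1-L)^2\,\bfZ_2[[1-L]].\]
By \eqref{ch} we have $x^*h=0$, since $B_{i+1}=0$, and $x^*(1-L)^l=\pm\,l!\,S(i,l)$ with $S(i,l)$ the Stirling number of the second kind. This is odd for $l=1$ and even for $l\ge2$. So $x^*h'$ is odd, a contradiction. This proves \eqref{claim}.

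To pass from \eqref{claim} to the map of spaces $\alpha$, we use the Bousfield--Kuhn functor $\Phi$ from pointed spaces to $K(1)$-local spectra at $p=2$ (see \cite{Kuhn}). It satisfies $\Phi\Omega^\infty\simeq L_{K(1)}$. For $l\ge12$, where the Adams self-map exists on the Moore space, there are natural maps $\pi_l(Z;\bfZ/2)\to\pi_l(\Phi Z;\bfZ/2)$, which agree with $K(1)$-localisation if $Z$ is an infinite loop space. Since $\bfT$ is $K(1)$-local, applying $\Phi$ to $\Omega_0^\infty\bfE\to Y_1\to\Omega^\infty\bfT$ yields a map $f\colon\bfE\to\bfT$ that lifts $-h$ and agrees with $\alpha$ on $\pi_l(-;\bfZ/2)$ for $l\ge12$.

Let $\mu\in\pi_{d+9}S^d$ be a desuspension of Adams' element in the $9$-stem; one exists already on $S^3$ \cite{Toda}. It acts on $\pi_*\KH$ as $\eta$ times the periodicity class \cite{Adams}, so it induces an isomorphism
\[\bfZ/2=\pi_{d+1}\KH=\pi_d\bfT\lra\pi_{d+9}\bfT=\pi_{d+10}\KH=\bfZ/2.\]
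As $d+9\ge12$, we obtain $(\alpha_*x)\circ\mu=\alpha_*(x\circ\mu)=(f_*x)\cdot\mu\ne0$. Hence $\alpha_*x\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
For $k\equiv0,1\pmod8$ the target vanishes. For $k\equiv4,5\pmod8$ it has order $2$, and $\alpha_*$ is surjective by Lemma~\ref{cls}(ii), Proposition~\ref{four}, and \ref{K4}.

For $k=4m-2$, facts \ref{K1}, \ref{K2}, and \ref{K4} give an isomorphism
\[(\hdg,u)\colon\KSp_k(\bfZ)\lra\bfZ\oplus\K_k(\bfZ)\half.\]
The second coordinate vanishes on the image of $\alpha_*$ by Section~\ref{sec:smooth}. By \eqref{hodge}, the first coordinate is an integer that lies in $(N_m/D_m)\bfZ$, so it is a multiple of $N_m$. The value $N_m$ is attained by Lemma~\ref{cls}(i). So the image is $N_m\bfZ\oplus0$, and the order of the cokernel follows from \ref{K2}.

Let $k=4m-1$. By Lemma~\ref{cls}(iii), the image of $u\alpha_*$ contains that of $2j_m$. This shows surjectivity at odd primes by \ref{K1} and \ref{K3}, and at $2$ for $m$ even by \ref{K5} and \ref{K6}. For $m$ odd, the image of $u\alpha_*$ contains that of $j_m$ and is contained in that of $\pi_k\bfS$. By \ref{K6}, the image of $r\alpha_*$ is the subgroup of index $2$ in $\bfZ/8$. By \ref{K5}, the image of $\alpha_*$ in $\bfZ/16$ then also has index $2$.
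\end{proof}

\subsection{Regular primes}
By Kummer's criterion and congruences, a regular prime divides none of the $N_m$, and an irregular prime $p$ divides some $N_m$ with $2m\le p-3$.

\begin{proof}[Proof of Theorem~\ref{C}]
We work $p$-locally. Assume that $p$ is regular, and let $\ell$ be a positive integer generating $(\bfZ/p^2)^\times$. By the Adams conjecture, the composite of $\psi^\ell-1\colon\oU\to\oU$ with the $J$-homomorphism is null. So $s\circ(\psi^\ell-1)$ lifts to a map $\oU\to\Omega^\infty\Sigma\bfE$. Loop this map and restrict it to the factor $\BU^-$ of $\BU$ whose homotopy lies in degrees $2$ modulo $4$. The resulting map $\BU^-\to\Omega_0^\infty\bfE$ sends a generator of $\pi_{4m-2}$ to a class $x$ with $\kappa(x)=\pm(\ell^{2m}-1)(2m-1)!$. By von Staudt's theorem, $\ell^{2m}-1$ and $D_m$ have the same $p$-adic valuation. Hence \eqref{hodge} is a unit, and $\alpha_*x$ generates $\KSp_{4m-2}(\bfZ)_{(p)}$ because $\K_{4m-2}(\bfZ)_{(p)}=0$.

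Next let $J\to Q_0S^0$ be the inclusion of the image-of-$J$ factor in Sullivan's splitting. Compose it with the map $Q_0S^0\to\Omega^\infty_0\bfE$ induced by a class in $\pi_0\bfE$ that $\chi$ sends to $2$. By \ref{K1} and \ref{K3}, the composite to $Y_1$ is an isomorphism on $\pi_{4m-1}$. Adding the two maps gives
\[J\times\BU^-\lra\Omega^\infty_0\bfE\xlra{\alpha}Y_1,\]
and this composite is an isomorphism on all homotopy groups. Thus (i) implies (ii), which clearly implies (iii).

Finally, assume that $p$ divides $N_m$ with $2m\le p-3$, and put $i=2m-1$. The class $h$ lifts to $\tau_{\ge-2}\KU$, since $\bfE$ has no cells below dimension $-2$. As $i+1<p-1$, the component $\mathrm{ch}_i$ of the Chern character is defined in $\oH^{2i}(\tau_{\ge-2}\KU;\bfZ_{(p)})$. Let $\gamma\in\oH^{2i}(Y_1;\bfZ_{(p)})$ be the pullback along $\hdg$ of the induced class on $\BU$. It takes the value $1$ on a spherical class, because $\hdg$ is surjective on $\pi_{2i}$, so it is nonzero modulo $p$. But $\alpha^*\gamma$ is induced by the class $-h^*\mathrm{ch}_i\in\oH^{2i}(\bfE;\bfZ_{(p)})\cong\bfZ_{(p)}$, which equals $\pm B_{2m}/(2m)!$ and is divisible by $p$. So (iii) fails.
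\end{proof}

\begin{nrem}\
\begin{enumerate}
\item The exceptional primes for $n\ge8$ in Theorem~\ref{A} enter only through Lemma~\ref{adm}. We do not know whether inverting $2$ suffices for every $n$, and we have not determined the $2$-primary cokernel for $n=3$ exactly.
\item The proof does not show that $\K_{4m-2}(\bfZ)\half$ splits off $\pi_{4m-2}(X_n^{\Top})\half$. The class $x(M_P)$ depends on $V$ and on the action near the point at infinity, and we have no control over its order.
\end{enumerate}
\end{nrem}

\begin{thebibliography}{DWW03}

\bibitem[Ada66]{Adams} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem[BB23]{Bon} L.~Basualdo Bonatto, \emph{Decoupling decorations on moduli spaces of manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{174} (2023).

\bibitem[BK05]{BK} A.~J. Berrick and M.~Karoubi, \emph{Hermitian K-theory of the integers}, Amer. J. Math. \textbf{127} (2005), 785--823.

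\bibitem[BKK21]{BKK} M.~Bustamante, M.~Krannich, and A.~Kupers, \emph{Finiteness properties of automorphism spaces of manifolds with finite fundamental group}, arXiv:2103.13468.

\bibitem[BLL65]{BLL} W.~Browder, J.~Levine, and G.~R. Livesay, \emph{Finding a boundary for an open manifold}, Amer. J. Math. \textbf{87} (1965), 1017--1028.

\bibitem[BS74]{BS} J.~C. Becker and R.~E. Schultz, \emph{Equivariant function spaces and stable homotopy theory. I}, Comment. Math. Helv. \textbf{49} (1974), 1--34.

\bibitem[BT01]{BT} C.-F. B\"odigheimer and U.~Tillmann, \emph{Stripping and splitting decorated mapping class groups}, Progr. Math., vol. 196, Birkh\"auser, 2001, pp.~47--57.

\bibitem[CC88]{CC} R.~Charney and F.~R. Cohen, \emph{A stable splitting for the mapping class group}, Michigan Math. J. \textbf{35} (1988), 269--284.

\bibitem[CDH+20]{CDH} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus, and W.~Steimle, \emph{Hermitian K-theory for stable $\infty$-categories III: Grothendieck--Witt groups of rings}, arXiv:2009.07225.

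\bibitem[DF85]{DF} W.~G. Dwyer and E.~M. Friedlander, \emph{Algebraic and etale K-theory}, Trans. Amer. Math. Soc. \textbf{292} (1985), 247--280.

\bibitem[DWW03]{DWW} W.~Dwyer, M.~Weiss, and B.~Williams, \emph{A parametrized index theorem for the algebraic K-theory Euler class}, Acta Math. \textbf{190} (2003), 1--104.

\bibitem[Ebe07]{Ebert} J.~Ebert, \emph{The low-dimensional homotopy of the stable mapping class group}, arXiv:0707.1014.

\bibitem[FGV22]{FGV} T.~Feng, S.~Galatius, and A.~Venkatesh, \emph{The Galois action on symplectic K-theory}, Invent. Math. \textbf{230} (2022), 225--319.

\bibitem[Fri76]{Fri} E.~M. Friedlander, \emph{Computations of K-theories of finite fields}, Topology \textbf{15} (1976), 87--109.

\bibitem[GMT06]{GMT} S.~Galatius, I.~Madsen, and U.~Tillmann, \emph{Divisibility of the stable Miller--Morita--Mumford classes}, J. Amer. Math. Soc. \textbf{19} (2006), 759--779.

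\bibitem[GRW17]{GRWII} S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. (2) \textbf{186} (2017), 127--204.

\bibitem[GRW18]{GRWI} S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. I}, J. Amer. Math. Soc. \textbf{31} (2018), 215--264.

\bibitem[GRW22]{GRWpont} S.~Galatius and O.~Randal-Williams, \emph{Algebraic independence of topological Pontryagin classes}, arXiv:2208.11507.

\bibitem[HS21]{HS} F.~Hebestreit and W.~Steimle, \emph{Stable moduli spaces of hermitian forms}, with an appendix by Y.~Harpaz, arXiv:2103.13911.

\bibitem[HT00]{HT} I.~Hambleton and L.~R. Taylor, \emph{A guide to the calculation of the surgery obstruction groups for finite groups}, Surveys on surgery theory, Vol.~1, Ann. of Math. Stud., vol. 145, 2000, pp.~225--274.

\bibitem[Kar80]{Kar} M.~Karoubi, \emph{Th\'eorie de Quillen et homologie du groupe orthogonal}, Ann. of Math. (2) \textbf{112} (1980), 207--257.

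\bibitem[KK20]{KK} M.~Krannich and A.~Kupers, \emph{Some hermitian K-groups via geometric topology}, arXiv:2002.05255.

\bibitem[Kuh08]{Kuhn} N.~J. Kuhn, \emph{A guide to telescopic functors}, Homology Homotopy Appl. \textbf{10} (2008), 291--319.

\bibitem[Kup15]{Kup15} A.~Kupers, \emph{Proving homological stability for homeomorphisms of manifolds}, arXiv:1510.02456.

\bibitem[Kup19]{Kup19} A.~Kupers, \emph{Some finiteness results for groups of automorphisms of manifolds}, Geom. Topol. \textbf{23} (2019), 2277--2333.

\bibitem[Kup22]{Kup22} A.~Kupers, \emph{Mapping class groups of manifolds with boundary are of finite type}, arXiv:2204.01945.

\bibitem[Mit90]{Mitchell} S.~A. Mitchell, \emph{The Morava K-theory of algebraic K-theory spectra}, K-Theory \textbf{3} (1990), 607--626.

\bibitem[MS00]{MS} I.~Madsen and C.~Schlichtkrull, \emph{The circle transfer and K-theory}, Geometry and topology: Aarhus (1998), Contemp. Math., vol. 258, 2000, pp.~307--328.

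\bibitem[MT01]{MT} I.~Madsen and U.~Tillmann, \emph{The stable mapping class group and $Q(\mathbf{CP}^\infty_+)$}, Invent. Math. \textbf{145} (2001), 509--544.

\bibitem[MW07]{MW} I.~Madsen and M.~Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. (2) \textbf{165} (2007), 843--941.

\bibitem[MW11]{MaW} T.~Macko and C.~Wegner, \emph{On the classification of fake lens spaces}, Forum Math. \textbf{23} (2011), 1053--1091.

\bibitem[Qui76]{Quillen} D.~Quillen, \emph{Letter from Quillen to Milnor on $\mathrm{Im}(\pi_iO\to\pi_i^s\to K_i\mathbf{Z})$}, Lecture Notes in Math., vol. 551, Springer, 1976, pp.~182--188.

\bibitem[Qui82]{Quinn} F.~Quinn, \emph{Ends of maps. II}, Invent. Math. \textbf{68} (1982), 353--424.

\bibitem[Rav86]{Rav} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem[Sch19]{Sch} M.~Schlichting, \emph{Symplectic and orthogonal K-groups of the integers}, C. R. Math. Acad. Sci. Paris \textbf{357} (2019), 686--690.

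\bibitem[Sie65]{Sie} L.~C. Siebenmann, \emph{The obstruction to finding a boundary for an open manifold of dimension greater than five}, Ph.D. thesis, Princeton University, 1965.

\bibitem[Tod62]{Toda} H.~Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Stud., vol.~49, 1962.

\bibitem[Wal99]{Wall} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\bibitem[Wei05]{Weibel} C.~Weibel, \emph{Algebraic K-theory of rings of integers in local and global fields}, Handbook of K-theory, Springer, 2005, pp.~139--190.

\bibitem[Wei21]{Weiss} M.~Weiss, \emph{Rational Pontryagin classes of Euclidean fiber bundles}, Geom. Topol. \textbf{25} (2021), 3351--3424.

\bibitem[WW14]{WW} M.~Weiss and B.~Williams, \emph{Automorphisms of manifolds and algebraic K-theory: Part III}, Mem. Amer. Math. Soc. \textbf{231} (2014).

\end{thebibliography}

\end{document}
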